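\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Exact Group Velocity and Speed Limit of Interacting Bosons in the Flat Band of a Kagome Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Repulsive interactions set a Bose-Einstein condensate in motion in the flat third band of a kagome lattice. The resulting group velocity has been measured and computed numerically. We derive it exactly, at any interaction strength, from the tight-binding Gross-Pitaevskii equation. On the measured $K$--$M$ line it rises strictly with density and saturates at the velocity of a one-dimensional chain. Over the whole Brillouin zone, no third-band state is faster than $2Jb/\hbar$, where $J$ is the tunneling energy and $b$ the bond length. This limit is sharp and equals the top speed of the dispersive bands. We also find how long the motion lasts. At high density, a condensate on the $K$--$M$ line advances by less than one bond per $e$-folding time of a dynamical instability. Close to $K$, the growth rate is only quadratic in a weak interaction, and the distance covered diverges as the interaction is reduced.
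\end{abstract}

\maketitle

The group velocity of a Bloch state sets how fast a wave packet crosses a periodic medium, whether that medium is a solid, a waveguide array or an optical lattice. In a flat band, this velocity vanishes for a single particle. Any motion in the absence of applied forces must then come from interactions, and the band itself offers no scale for how fast that motion can be.

Optical kagome \cite{jo} and Lieb \cite{taie} lattices make this question accessible, and interactions have been seen to distort the flat bands of both \cite{ozawa,leung}. Leung et al.\ \cite{leung} loaded a condensate into the flat third band of a kagome lattice, between the $K$ and $M$ points. They found a group velocity that grew with density and agreed with numerical solutions of the Gross-Pitaevskii equation. The condensate decayed quickly. They left open whether states at $K$ or $\Gamma$ live longer, and whether confining the third direction of motion would prevent the decay.

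Much of the theory concerns the opposite sign of tunneling, for which the flat band lies lowest \cite{huber,you}. There, the mean-field energy of flat-band states is smallest at $K$ and $\Gamma$ \cite{you}, and sound propagation and stability near these minima are governed by quantum geometry \cite{julku,huhtinen1,huhtinen2}. Other studies treat localized nonlinear kagome modes \cite{vicencio,shi}, or compute the nonlinear Bloch bands of the Lieb lattice numerically \cite{he}. We know of no exact expression for the velocity studied in Ref.~\cite{leung}, and of no sharp bound on it.

In this work, we supply both for the nearest-neighbor lattice. We solve for the velocity on the measured line at all densities [Eq.~\eqref{eq:exact}], and show that the rise with density must end in saturation. We prove a sharp speed limit for the third band at all quasimomenta and densities [Eq.~\eqref{eq:limit}]. We then calculate growth rates of dynamical instabilities [Eqs.~\eqref{eq:odd} and \eqref{eq:rate}], and find a window near $K$ in which the condensate covers arbitrarily many lattice sites per $e$-folding time.

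We start from the discrete Gross-Pitaevskii equation $i\dot\psi_j=-J\sum_l\psi_l+U|\psi_j|^2\psi_j$, where $l$ runs over the four neighbors of site $j$, $J$ and $U$ are positive, and $\hbar=1$. The sublattices $\alpha=A,B,C$ lie at the corners $\bm\rho_A=(b/\sqrt3,0)$ and $\bm\rho_{B,C}=(-b/(2\sqrt3),\pm b/2)$ of a triangle of side $b$. A Bloch state with $\nu$ atoms per cell has the form $\psi_j=\sqrt\nu\,u_\alpha e^{i\mathbf q\cdot\mathbf R_j-2iJ(1+\epsilon)t}$, with $\mathbf R_j$ the position of site $j$. The populations $p_\alpha=|u_\alpha|^2$ sum to one. Writing $g=U\nu$, $\gamma=g/2J$ and $\theta_\alpha=\mathbf q\cdot\bm\rho_\alpha$, we have
\begin{equation}
\begin{gathered}
{}[V-\mathcal M(\mathbf q)]\,u=\epsilon u,\\
\mathcal M_{\alpha\beta}=\cos(\theta_\alpha-\theta_\beta),
\end{gathered}
\label{eq:GP}
\end{equation}
where $V$ is diagonal with entries $V_\alpha=\gamma p_\alpha$. The group velocity is the mean velocity per atom, $\mathbf v_g=-2Ju^\dagger(\nabla_{\mathbf q}\mathcal M)u$.

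The matrix $\mathcal M$ is real and positive semidefinite, with trace three and rank at most two. Its null vector is the flat-band state $f_\alpha\propto\sin\kappa_\alpha$, where the bond phases are $\kappa_A=\theta_B-\theta_C$ and cyclic permutations. The rank drops to one at $\Gamma$, where the flat band touches the second band \cite{bergman}. Shifting $\mathbf q$ by a reciprocal lattice vector changes the $\kappa_\alpha$ by multiples of $\pi$ and only alters the signs of the $u_\alpha$.

Our solution rests on an identity for the speed. Let $u$ be a real, normalized eigenvector of $V-\mathcal M$, for any real diagonal $V$. We use the amplitude summed around a triangle, $D=\sum_\alpha u_\alpha e^{i\theta_\alpha}$, whose vanishing is the familiar flat-band condition \cite{you}. Define $x=|D|^2=u^T\mathcal Mu$ and
\begin{equation}
y_\alpha+i\sigma_\alpha=u_\alpha e^{i\theta_\alpha}D^*.
\end{equation}
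Then $\sum y_\alpha=x$, $\sum\sigma_\alpha=0$ and $y_\alpha^2+\sigma_\alpha^2=p_\alpha x$. The eigenvalue equation gives
\begin{equation}
y_\alpha=u_\alpha(\mathcal Mu)_\alpha=p_\alpha(V_\alpha-\epsilon),
\label{eq:y}
\end{equation}
and differentiating $x$ at fixed $u$ gives $\mathbf v_g=4J\sum\sigma_\alpha\bm\rho_\alpha$. Any three numbers $\sigma_\alpha$ with zero sum satisfy $|\sum\sigma_\alpha\bm\rho_\alpha|^2=(b^2/2)\sum\sigma_\alpha^2$. Therefore
\begin{equation}
|\mathbf v_g|^2=8J^2b^2\Big(x-\sum_\alpha y_\alpha^2\Big).
\label{eq:identity}
\end{equation}

These relations determine all moving real solutions of Eq.~\eqref{eq:GP}, throughout the zone, in terms of their populations. Such solutions have $x>0$, and we may take $u_\alpha=\sqrt{p_\alpha}$. With $I=\sum p_\alpha^2$, summing Eq.~\eqref{eq:y} gives $\epsilon=\gamma I-x$. For $\varphi_\alpha=\theta_\alpha-\arg D$, Eq.~\eqref{eq:GP} then reads
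\begin{equation}
\cos\varphi_\alpha=\sqrt{p_\alpha/x}\,\big[x+\gamma(p_\alpha-I)\big].
\label{eq:zone}
\end{equation}
Thus $y_\alpha$ is linear in $x$, and $\sigma_\alpha^2=p_\alpha x-y_\alpha^2$ is quadratic. The signs of the $\sigma_\alpha$ can be chosen to give zero sum exactly when $(\sum\sigma_\alpha^2)^2=2\sum\sigma_\alpha^4$. This is an equation of degree at most four in $x$. Conversely, any positive root with all $|\cos\varphi_\alpha|\le1$ gives $\sum\sqrt{p_\alpha}e^{i\varphi_\alpha}=\sqrt x$ for this choice of signs, and hence a solution. Its quasimomentum is fixed by the differences of the $\varphi_\alpha$, and its speed by Eq.~\eqref{eq:identity}.

On the line probed by the experiment, the solution is simpler. Take $\mathbf q=(0,q)$, and set $\theta=qb/2$ and $c=\cos\theta$. The $K$ and $M$ points lie at $\theta=\pi/3$ and $\pi/2$. As in Ref.~\cite{leung}, we follow the state that connects smoothly to the flat band. It is even under exchange of $B$ and $C$, so $u=(-r,1,1)/\sqrt{2+r^2}$, with $r=2c$ at $g=0$. Let $w=V_B=\gamma/(2+r^2)$. The $A$ and $B$ rows of Eq.~\eqref{eq:GP} are
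\begin{equation}
\epsilon-wr^2=(2c-r)/r,\qquad w-\epsilon=c(2c-r).
\label{eq:rows}
\end{equation}
Adding them, and evaluating $4J\sum\sigma_\alpha\bm\rho_\alpha$, we obtain the velocity along $\mathbf q$ in parametric form:
\begin{equation}
\begin{aligned}
\frac{g}{2J}&=\frac{2c-r}{1-r}\cdot\frac{1+cr}{1+r}\cdot\frac{2+r^2}{r},\\
v_g&=4Jb\,\sin\theta\;\frac{2c-r}{2+r^2}.
\end{aligned}
\label{eq:exact}
\end{equation}

Strictly between $K$ and $M$ we have $0<2c<1$. Each of the three factors in the first line is positive and decreasing on $0<r<2c$, and their product falls from infinity to zero. Every $g>0$ therefore corresponds to exactly one such $r$. The second line also decreases with $r$. Hence $v_g$ increases strictly with density, between the limiting forms
\begin{equation}
v_g\simeq
\begin{cases}
gb\,\dfrac{c\,(1-4c^2)\sin\theta}{(1+2c^2)^3}, & g\to0,\\[8pt]
2Jb\sin qb, & g\to\infty.
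\end{cases}
\label{eq:limits}
\end{equation}
The supremum on this segment is $\sqrt3Jb$. At $q=1.25\,q_K$, where Ref.~\cite{leung} varied the density, the velocity saturates at $Jb$.

The behavior at the end of the segment changes at a critical interaction. As $c\to1/2$ at fixed $r<1$, the first factor in Eq.~\eqref{eq:exact} tends to one. The product of the other two decreases to $9/4$ at $r=1$. For $g\le9J/2$, the state thus approaches the uniform one, $r=1$, and comes to rest at $K$. For $g>9J/2$, it reaches $K$ with $r<1$ and a nonzero velocity, and continues beyond. This is a kagome counterpart of the swallowtails and loops of other lattices \cite{wu00,diakonov,chen}. Exactly at $K$, Eq.~\eqref{eq:GP} reduces to the symmetric nonlinear trimer, whose stationary states are known \cite{eilbeck}.

We now bound the velocity over the whole zone. Following the self-consistent picture of Ref.~\cite{leung}, we call a solution a third-band state if $\epsilon$ is the largest eigenvalue of $V-\mathcal M$. At every $\mathbf q$ and $g$, the Bloch state of highest energy has this property. Indeed, the interaction energy is convex in the populations, so passing to a higher eigenvector would raise the energy.

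The states of Eq.~\eqref{eq:exact} also have this property for $\pi/4\le\theta<\pi/2$. The even $2\times2$ block of $V-\mathcal M$ has the negative off-diagonal element $-\sqrt2c$, so its upper eigenvector is the one with components of opposite sign, namely $u$. The odd vector $(0,1,-1)$ has eigenvalue $w-2\sin^2\theta$, which lies below $\epsilon$ by $2-4c^2+cr>0$.

Every third-band state, at any $\mathbf q$ and $g$, obeys
\begin{equation}
|\mathbf v_g|\le 2Jb,
\label{eq:limit}
\end{equation}
and no smaller constant is possible. To prove this, first let $u$ be real. Using a null vector of $\mathcal M$ as a trial state shows that $\epsilon\ge\min_\alpha V_\alpha$. By Eq.~\eqref{eq:y}, at least one $y_\alpha$ is then nonpositive. The other two sum to at least $x$, so $\sum y_\alpha^2\ge x^2/2$. Equation~\eqref{eq:identity} gives
\begin{equation}
|\mathbf v_g|^2\le8J^2b^2\,(x-x^2/2)\le4J^2b^2.
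\end{equation}
If $u$ is complex, its real and imaginary parts are top eigenvectors of the same real matrix. Its velocity is a weighted average of theirs, so the bound still holds. We have used only that $V$ is real and diagonal. The bound therefore applies to on-site interactions of any sign and any density dependence.

To see that the bound is sharp, take $g\gg J$. By the implicit function theorem, the measured branch extends over $\pi/4\le\theta<\pi/2$ as the small root $r\simeq4c/\gamma$ of Eq.~\eqref{eq:exact}. At $\theta=\pi/4$, its velocity tends to $2Jb$ as $g\to\infty$.

The same constant limits the two dispersive bands of the non-interacting lattice. Their energies are $-J\pm J|F|$, with $F=\sum e^{2i\theta_\alpha}$. Their velocities are $\mp2J\sum\bm\rho_\alpha\sin(2\theta_\alpha-\arg F)$. The three sines sum to zero, so their squares sum to at most two. The speed is thus at most $2Jb$, with equality at $\mathbf q=(0,\pi/2b)$. Interactions can bring the flat band arbitrarily close to the top speed of the dispersive bands, but never beyond it.

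The saturation has a simple meaning. Between $K$ and $M$, the $A$ sites hold fewer atoms than the others. Their mean-field potential is lower, which in the highest band drives still more atoms out of them. The lattice then separates into $B$--$C$ chains, whose velocity is the second line of Eq.~\eqref{eq:limits}. This is consistent with the concentration of atoms on two sublattices calculated in Ref.~\cite{leung}. Moreover, the second line of Eq.~\eqref{eq:exact} ties the velocity to the population $p_A=r^2/(2+r^2)$ without reference to the interaction, so it can be tested without calibrating the density.

How far the condensate moves depends also on its stability. Let $X$ and $Y$ be the particle and hole amplitudes of a Bogoliubov mode with wavevector $\mathbf k$ and frequency $2J\omega$. For real $u$, they form a null vector of
\begin{equation}
T=\begin{pmatrix}W-\mathcal M_+-\omega & V\\ V& W-\mathcal M_-+\omega\end{pmatrix},
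\label{eq:BdG}
\end{equation}
where $W=2V-\epsilon$ and $\mathcal M_\pm=\mathcal M(\mathbf q\pm\mathbf k)$. Exchanging $X$ and $Y$ maps $(\mathbf k,\omega)$ to $(-\mathbf k,-\omega)$. We define the growth rate $\lambda=2J\max\operatorname{Im}\omega$, maximized over all modes, and the distance $\ell=|\mathbf v_g|/\lambda$ covered per $e$-folding time.

On the $K$--$M$ segment, the $V_\alpha$ and $\epsilon$ lie between $0$ and $w$. Multiply the two rows of Eq.~\eqref{eq:BdG} by $X^\dagger$ and $Y^\dagger$. The imaginary parts show that a non-real mode has $\|X\|=\|Y\|$ and $|\operatorname{Im}\omega|\le w$. With both norms set to one, the real parts give
\begin{equation}
\operatorname{Re}\omega=-X^\dagger\mathcal M_+X+O(w)=Y^\dagger\mathcal M_-Y+O(w).
\end{equation}
Since $\mathcal M_\pm\ge0$, all non-real frequencies are $O(w)$.

For $\mathbf k=(0,k)$, the odd vector $(0,1,-1)$ decouples. It is an eigenvector of $\mathcal M_\pm$ with eigenvalue $2s_\pm^2$, where $s_\pm=\sin(\theta\pm kb/2)$. The resulting $2\times2$ problem gives
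\begin{equation}
\begin{gathered}
\omega=s_-^2-s_+^2\pm\sqrt{z(z-2w)},\\
z=s_+^2+s_-^2-2c^2+cr.
\end{gathered}
\label{eq:odd}
\end{equation}
As $k$ varies, $z$ covers the interval from $cr\le1/2$ to $z_+=2-4c^2+cr\ge1$. The state is therefore unstable if $2w>cr$. Since $w\ge\gamma/3$, the whole segment is unstable for $g>3J/2$.

For $g\ge3J$ we have $w\ge cr$. If $w\le z_+$, the mode with $z=w$ attains the upper bound found above, and $\lambda=2Jw$ exactly. If $w>z_+$, the mode with $z=z_+$ gives $\lambda>2J$. On the other hand, Eq.~\eqref{eq:rows} implies $2c-r\le wr(1-r^2)$, so $v_g<2Jb\min(w,1)$. Hence
\begin{equation}
\ell<b\qquad\text{for } g\ge3J
\end{equation}
everywhere on the segment.

Weakly interacting states near $K$ do much better. Set $\theta=\pi/3+\delta$, and let $w\to0$ with $0\le\delta\le C\sqrt w$ for any fixed $C$. We find
\begin{equation}
\begin{gathered}
\frac{\lambda}{2J}=\frac{2\sqrt2}{3}\,w\,\max_\chi|P(\chi)|+O(w^{5/2}),\\
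P(\chi)=w\sin3\chi-3\delta\sqrt w\,\sin2\chi+6\delta^2\sin\chi.
\end{gathered}
\label{eq:rate}
\end{equation}
Here $w\simeq g/6J$. At $K$ itself, the rate is quadratic in the interaction:
\begin{equation}
\lambda_K\simeq\frac{\sqrt2}{27}\,\frac{g^2}{J}.
\end{equation}
Nearby, Eq.~\eqref{eq:exact} gives $v_g\simeq4gb\delta/9$. Choosing $\delta=\sqrt{w/6}$, which means $(q-q_K)b\simeq\sqrt{g/J}/3$, we have $|P|\le(2+\sqrt{3/2})\,w$. For small $g/J$, it follows that
\begin{equation}
\ell>0.43\,b\sqrt{J/g}.
\label{eq:length}
\end{equation}
The distance covered per $e$-folding time thus diverges as the interaction weakens.

To derive Eq.~\eqref{eq:rate}, we reverse the sign of $u_A$ by a reciprocal lattice shift. The bond phases of $\mathbf q$ become $\kappa_\alpha=2\pi/3+\delta_\alpha$ modulo $2\pi$, where $\delta_\alpha=2\delta\cos\beta_\alpha$ and $\beta_\alpha=0,\pm2\pi/3$. By Eq.~\eqref{eq:rows}, $r$ is analytic in $\delta$ and $w$, with $r=2c+O(w\delta)$. Hence
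\begin{equation}
\begin{aligned}
V_\alpha&=w\sin^2\kappa_\alpha/\sin^2\kappa_B+O(w^2\delta),\\
W&=w+O(w\delta).
\end{aligned}
\label{eq:VW}
\end{equation}

Suppose first that both $\mathbf q\pm\mathbf k$ stay outside a small fixed disk around $\Gamma$. Then $\mathcal M_\pm$ have unique null vectors $f_\pm$, separated by a gap from the other eigenvectors. Exactly two frequencies are $O(w)$. For these, $\omega/w$ solves a real quadratic equation with coefficients analytic in $\mathbf k$, $\delta$ and $w$. At $\delta=w=0$, projecting $T$ onto $f_\pm$ shows that this equation is
\begin{equation}
(\omega/w)^2=1-(f_+\cdot f_-)^2,
\label{eq:flat}
\end{equation}
which is also the known weak-coupling spectrum for a lowest flat band \cite{julku,huhtinen1}.

In terms of the bond phases $\kappa'_\alpha$ of $\mathbf k$, the vectors $f_\pm$ have components proportional to $\cos\kappa'_\alpha\mp\sin\kappa'_\alpha/\sqrt3$. They are parallel only if all $\kappa'_\alpha$ agree modulo $\pi$. Since $\sum\kappa'_\alpha=0$, this happens only at $\mathbf k=0$ and at the two excluded points, up to reciprocal lattice vectors. Near $\mathbf k=0$, the right side of Eq.~\eqref{eq:flat} is $\frac49\sum\kappa_\alpha'^2+O(k^4)$. For all $\delta$ and $w$, the discriminant is even in $\mathbf k$, and it vanishes at $\mathbf k=0$ because of the phase mode. Its Hessian there stays positive definite for small $\delta$ and $w$, and elsewhere it stays positive by compactness. All these modes are therefore stable.

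By symmetry, it remains to treat $\mathbf q+\mathbf k$ near $\Gamma$, with small bond phases $\zeta_\alpha$. Three states now lie at low energy. Two are particle states: the null vector $f\simeq\zeta/|\zeta|$ of $\mathcal M_+$, and its eigenvector $d$ with eigenvalue $m\simeq|\zeta|^2/3$. The value of $m$ follows because the principal $2\times2$ minors of $\mathcal M_+$ sum to $\sum\sin^2\zeta_\alpha$. The third state is the null vector of $\mathcal M_-$, a hole state with components $h_\alpha\propto-\sin(4\pi/3+2\delta_\alpha-\zeta_\alpha)$.

We eliminate the other three states exactly, by a Schur complement. This changes the entries of $T$ by $O(w^2)$. The $d$--$h$ entry changes only by $O(w^2\delta+w^3)$. The reason is that every second-order path from a particle to a hole uses $W$ once, and $W$ connects orthogonal states with amplitude $O(w\delta)$. In the basis $(f,d,h)$, the reduced matrix is
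\begin{equation}
\operatorname{diag}(w-\omega,\;w-m-\omega,\;w+\omega)+O\big(w|\zeta|+w^{3/2}\big).
\end{equation}

A non-real mode has equal particle and hole weights. The $h$ row then forces $\omega\simeq-w$, the $f$ row forces a small $f$ component, and the $d$ row forces $m\simeq2w$. So $|\zeta|=O(\sqrt w)$, and the same three rows give $\omega=-w+O(w^{3/2})$ and $|\zeta|^2=6w+O(w^{3/2})$. Instability is thus confined to a thin ring, on which, to leading order,
\begin{equation}
\zeta_\alpha=2\sqrt w\cos(\chi+\beta_\alpha),\quad
d_\alpha=\sqrt{\tfrac23}\,\sin(\chi+\beta_\alpha).
\label{eq:ring}
\end{equation}

On this ring, expanding Eq.~\eqref{eq:VW} and $h$ gives
\begin{equation}
V_\alpha h_\alpha=\frac{Nw}{\sqrt3}\Big(1-\frac{\zeta_\alpha}{\sqrt3}-\frac{\zeta_\alpha^2}{2}
+\frac83\delta_\alpha\zeta_\alpha-4\delta_\alpha^2\Big),
\end{equation}
up to $O(w^{5/2})$, where $N=1+O(\sqrt w)$ is independent of $\alpha$. The term linear in $\delta_\alpha$ has cancelled. Orthogonality of $d$ and $f$ gives $\sum d_\alpha\zeta_\alpha=O(w^{3/2})$. Summing the components of $\mathcal M_+d=md$ gives $\sum d_\alpha=-\frac16\sum d_\alpha\zeta_\alpha^2+O(w^2)$, and similarly $\sum f_\alpha=O(w)$. The off-diagonal entries are therefore
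\begin{equation}
\begin{aligned}
T_{dh}&=\frac{w}{\sqrt3}\sum_\alpha d_\alpha\Big(-\frac23\zeta_\alpha^2+\frac83\delta_\alpha\zeta_\alpha-4\delta_\alpha^2\Big),\\
T_{fh}&=-\frac{w|\zeta|}{3},\qquad
T_{df}=-\frac{4w}{\sqrt3\,|\zeta|}\sum_\alpha d_\alpha\delta_\alpha\zeta_\alpha,
\end{aligned}
\end{equation}
with errors $O(w^{5/2})$ in the first line and $O(w^2)$ in the second.

Finally we eliminate $f$, whose diagonal entry is $2w+O(w^{3/2})$. Up to $O(w^{5/2})$, the coupling between $d$ and $h$ becomes
\begin{equation}
\begin{aligned}
\tau&=T_{dh}-\frac{T_{df}T_{fh}}{2w}\\
&=-\frac{2w}{3\sqrt3}\sum_\alpha d_\alpha\big(\zeta_\alpha^2-3\delta_\alpha\zeta_\alpha+6\delta_\alpha^2\big)\\
&=-\frac{2\sqrt2}{3}\,w\,P(\chi),
\end{aligned}
\end{equation}
where the last step uses Eq.~\eqref{eq:ring}. The two remaining diagonal entries vanish at real frequencies $\omega_d\simeq w-m$ and $\omega_h\simeq-w$, with slopes $-1+O(w)$ and $1+O(w)$. The eigenvalue condition is
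\begin{equation}
(\omega-\omega_d)(\omega-\omega_h)=-\tau^2\,[1+O(w)].
\end{equation}
This implies $|\operatorname{Im}\omega|\le|\tau|+O(w^{5/2})$. For each $\chi$, the difference $\omega_d-\omega_h$ changes sign across the ring. Where it vanishes, the bound is attained to the same accuracy. This establishes Eq.~\eqref{eq:rate}.

The uniform state at $\Gamma$, $u_\alpha=e^{i\beta_\alpha}/\sqrt3$, has no such protection. Here $w=g/6J$ and $W=w$. The off-diagonal blocks of $T$ are $wZ$ and $wZ^*$, with $Z=\operatorname{diag}(e^{2i\beta_\alpha})$. For small $\mathbf k$, the low-energy particle and hole spaces are both spanned by $u$ and $u^*$. Within them, $\mathcal M_\pm$ acts as $m\,dd^T$ with $|u^\dagger d|^2=1/2$. Also $Zu^*=u$, while $Zu$ lies outside these spaces. The four amplitudes thus form a chain with diagonal entries $w-m/2\mp\omega$ and links of magnitude $m/2$, $w$ and $m/2$. At $m=w$, its determinant is $\omega^4-w^4/4$, which has the simple root $\omega=iw/\sqrt2$. Hence
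\begin{equation}
\lambda_\Gamma\ge\frac{g}{3\sqrt2}\,\big[1+O(g/J)\big].
\end{equation}
At weak coupling, the $K$-point condensate therefore outlives this $\Gamma$-point condensate, as measured by $e$-folding time, by a factor of at least order $J/g$.

The instabilities found here are dynamical, as in one-dimensional lattices \cite{wu01}, and take place entirely within the plane. A confining lattice along the third direction would not remove them. Our results hold for a uniform, nearest-neighbor lattice at the mean-field level. They omit the trap, higher orbitals and longer-range tunneling of Ref.~\cite{leung}, and we have not fitted those data. We have also not determined the stability of states with $2w\le cr$ outside the window of Eq.~\eqref{eq:rate}.

In conclusion, the interaction-induced velocity of the kagome flat band is exactly solvable in the tight-binding limit. On the measured line it grows with density toward the velocity of decoupled chains, and nowhere in the zone can it exceed the top speed of the dispersive bands. On that line, the high densities that make the condensate fast also make it decay within about a bond length. Transport over many sites is instead available at low density, close to $K$. Future work may ask how quantum fluctuations, which seed the instability, modify the distance in Eq.~\eqref{eq:length}.

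\end{document}
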